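\documentclass[11pt]{article}

\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}{Claim}[section]
\newenvironment{proof}{\noindent {\bf Proof.}}{\rule{3mm}{3mm}\par\medskip}
\newcommand{\F}{\mathbb{F}}

\begin{document}

\title{Even circuit decompositions of eulerian line graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An even circuit decomposition of a graph is a partition of its edge set into circuits of even length. Diko and Maz\'ak recently conjectured that, for every $r\ge 3$, the line graph of every simple $r$-graph has one. We prove this conjecture and solve the problem for all line graphs, regular or not: an eulerian line graph has an even circuit decomposition if and only if every block has an even number of edges and no block is $K_5$. More generally, a signed $2$-connected eulerian line graph other than $K_5$ decomposes into balanced circuits whenever it has an even number of negative edges. The result does not extend to claw-free graphs.
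\end{abstract}

\section{Introduction}

Undefined terms are as in \cite{Bondy2008}. Graphs may have parallel edges but no loops, and a {\em line graph} is the line graph of a simple graph. An {\em even circuit decomposition} of a graph $G$ is a partition of $E(G)$ into circuits of even length. If $G$ has one, then every block of $G$ is eulerian and has an even number of edges.

These conditions are not sufficient: $K_5$ has ten edges, and all its even circuits have length four. Seymour \cite{Seymour1981} proved that {\em they are sufficient for planar graphs}, and Zhang \cite{Zhang1994} extended this to graphs with no $K_5$-minor. Zhang also conjectured that $K_5$ is the only $3$-connected exception, but Jackson \cite{Jackson1993} found other $3$-connected exceptions and Rizzi \cite{Rizzi2001} found $4$-connected ones. The problem has a signed version, in which every circuit must contain an even number of negative edges. It was solved for cographs by Huynh, King, Oum and Verdian-Rizi \cite{HKOV2017}, and for signed graphs with no odd-$K_4$-minor by Huynh, Oum and Verdian-Rizi \cite{HOV2017}.

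\medskip
For line graphs, Markstr\"om \cite{Markstrom2012} conjectured that {\em the line graph of every $2$-connected cubic graph has an even circuit decomposition}, and verified this for $3$-edge-colorable graphs. M\'a\v{c}ajov\'a and Maz\'ak \cite{MM2013} derived his conjecture from the Petersen coloring conjecture. It was proved for cubic graphs of oddness $2$ (see \cite{BM2022, LYC2020}), and the signed version was studied in \cite{LWCY2021}.

An {\em $r$-graph} is an $r$-regular graph in which at least $r$ edges leave each vertex set of odd size. Supported by computations, Diko and Maz\'ak extended the conjecture to all degrees.

\begin{conjecture}\label{CJ: DM}
{\rm (Diko and Maz\'ak \cite[Conjecture 6]{DM2026})}
For every $r\ge 3$, the line graph of every simple $r$-graph has an even circuit decomposition.
\end{conjecture}

We show that neither regularity nor the condition on odd sets is needed, and that arbitrary signs may be allowed.

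\begin{theorem}\label{TH: main}
Let $G$ be a $2$-connected eulerian line graph other than $K_5$. For every signature with an even number of negative edges, $G$ can be decomposed into balanced circuits.
\end{theorem}

\begin{corollary}\label{CO: main}
(1) An eulerian line graph has an even circuit decomposition if and only if each of its blocks has an even number of edges and none of them is $K_5$.

(2) Conjecture~\ref{CJ: DM} is true for every $r$.
\end{corollary}

Thus Zhang's conjecture holds for line graphs, even with $2$-connectivity in place of $3$-connectivity. Line graphs cannot be replaced by claw-free graphs in Theorem~\ref{TH: main}.

\begin{proposition}\label{PR: sharp}
There are infinitely many simple $2$-connected claw-free eulerian graphs that have an even number of edges and no even circuit decomposition.
\end{proposition}

Our approach has some resemblance to the work of Cheng, Lu, Luo and Zhang \cite{CLLZ2015} on shortest signed circuit covers. They cover a bridgeless subgraph by means of a theorem on unsigned graphs, and repair the signs separately, pairing the unbalanced circuits by a parity argument on an acyclic subgraph. They also cut a graph into pieces, close each piece with a negative loop, and splice the resulting circuits. Both steps have analogs in our situation, where each edge may be used only once.

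\section{Notation and terminology}
\label{SS: notation}

A {\em signed graph} is a graph $G$ together with a {\em signature} $\sigma:E(G)\to\{1,-1\}$. The {\em sign} of a subgraph is the product of the signs of its edges. A subgraph is {\em even} if its sign is $1$, and {\em odd} otherwise. For circuits we say {\em balanced} and {\em unbalanced} instead. A {\em balanced decomposition} of $G$ is a partition of $E(G)$ into balanced circuits. When all edges are negative, this is an even circuit decomposition.

For eulerian graphs, neither the sign of $G$ nor the existence of a balanced decomposition is affected by {\em switching} (negating all edges at a vertex), or by {\em suppressing} a vertex of degree two (replacing the path through it by an edge of the same sign).

A vertex of degree $k$ is a {\em $k$-vertex}. A {\em cut} is a set $\delta_G(Y)$ of all edges with exactly one end in a vertex set $Y$. A {\em cycle} is an edge set that meets every vertex an even number of times, and it {\em visits} the ends of its edges. A cycle and a cut share an even number of edges. A {\em digon} is a circuit of length two. We regard a digon as $2$-connected and a single vertex as $2$-edge-connected. We often use the fact that the union of a $2$-connected graph and a path joining two distinct vertices of it is $2$-connected.

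\begin{definition}
A {\em patchwork} is a signed graph $G$ whose edges are partitioned into subgraphs, called {\em patches}, such that
\begin{itemize}
\item each patch is a digon or a complete graph of odd order at least three, and
\item each vertex lies in one patch (a {\em private} vertex) or in two (a {\em shared} vertex).
\end{itemize}
The {\em frame} of $G$ is the graph whose vertices are the patches and whose edges are the shared vertices, each joining the two patches that contain it.
\end{definition}

Since patches are $2$-connected, a patchwork is $2$-connected if and only if its frame is $2$-edge-connected.

\section{Lemmas and outline of the proofs}

The line graph $L(H)$ is the edge-disjoint union of the complete graphs on the sets $\delta_H(\{v\})$, $v\in V(H)$. If $H$ is connected and $L(H)$ is eulerian, then all degrees of $H$ have the same parity. We treat the two parities separately.

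\begin{lemma}\label{LE: even degrees}
Let $H$ be a simple eulerian graph. Then $L(H)$ has a balanced decomposition for every signature that makes it even.
\end{lemma}

If all degrees of $H$ are odd, then $L(H)$ is a patchwork, and the next two lemmas apply.

\begin{lemma}\label{LE: large patches}
Let $G\neq K_5$ be an even $2$-connected patchwork with a patch of order at least five. Then there is an even $2$-connected patchwork $G'\neq K_5$ with fewer edges such that $G$ has a balanced decomposition if $G'$ has one.
\end{lemma}

\begin{lemma}\label{LE: small patches}
Every even $2$-connected patchwork of digons and triangles has a balanced decomposition.
\end{lemma}

Lemmas~\ref{LE: even degrees} and~\ref{LE: large patches} are proved in Section~\ref{SS: absorb}, where we show that certain dense subgraphs behave like a single edge. Lemma~\ref{LE: small patches} is proved in Section~\ref{SS: small}. There a circuit double cover of a spanning subgraph of the frame is turned into a circuit decomposition of $G$. This subgraph, constructed in Section~\ref{SS: sparse}, is sparse enough that local exchanges can cancel the unbalanced circuits in pairs. Section~\ref{SS: final} completes the proofs.

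We use the following known results. The first is the signed form of Seymour's theorem, obtained by subdividing each positive edge once.

\begin{theorem}\label{TH: planar}
{\rm (Seymour \cite{Seymour1981})}
Every even $2$-connected planar eulerian signed graph has a balanced decomposition.
\end{theorem}

\begin{theorem}\label{TH: split}
{\rm (Fleischner \cite{Fleischner1990})}
Let $v$ be a vertex of degree at least four in a $2$-edge-connected graph. Then two edges can be moved from $v$ to a new vertex so that the graph remains $2$-edge-connected.
\end{theorem}

\begin{theorem}\label{TH: Edmonds}
{\rm (Edmonds \cite{Edmonds1965})}
A finite set of vectors is the union of three linearly independent sets if $|T|\le 3\,{\rm rank}(T)$ for each of its subsets $T$.
\end{theorem}

A {\em circuit double cover} is a list of circuits that contains every edge exactly twice. Part (2) below is the statement from which part (1) is deduced in the cited papers.

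\begin{theorem}\label{TH: CDC}
{\rm (OpenAI \cite{OpenAI2026}; see Geelen \cite{Geelen2026} and Oum \cite{Oum2026})}

(1) Every bridgeless graph has a circuit double cover.

(2) Let $f$ be a nowhere-zero $\F_2^3$-flow of a cubic graph. Then each edge $e$ can be given a set $P_e=\{p_e,p_e+f(e)\}\subseteq \F_2^3$ so that $\{e: a\in P_e\}$ is a cycle for every $a\in\F_2^3$.
\end{theorem}

\section{Replacing a subgraph by an edge}
\label{SS: absorb}

\begin{definition}
A subgraph $\Gamma$ of a signed graph $G$ is an {\em $(s,t)$-absorber} if
\begin{itemize}
\item[(1)] $\Gamma$ has exactly two vertices of odd degree, namely $s$ and $t$,
\item[(2)] there are two vertices $x,y$ such that every edge of $\Gamma$ is incident with $x$ or $y$, and
\item[(3)] $\Gamma\cup Q$ is $2$-connected for every $(s,t)$-path $Q$ of $G-E(\Gamma)$.
\end{itemize}
To {\em reduce} $\Gamma$ is to delete $E(\Gamma)$, add a new edge $st$ with the sign of $\Gamma$, and discard any isolated vertices.
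\end{definition}

A reduction preserves the sign of $G$. Condition (3) holds automatically if $\Gamma$ is $2$-connected.

\begin{lemma}\label{LE: absorber}
Let $G'$ arise from $G$ by reducing an absorber. If $G'$ has a balanced decomposition, then so does $G$.
\end{lemma}

\begin{proof}
The member of the decomposition that contains the new edge consists of this edge and an $(s,t)$-path $Q$ with the same sign as $\Gamma$. So $\Gamma\cup Q$ is even, eulerian and $2$-connected. By (2), deleting $x$ and $y$ from it leaves a disjoint union of paths. Hence, apart from parallel edges, $\Gamma\cup Q$ is a subgraph of the join of $K_2$ and a path, which is planar. Replace the member by a balanced decomposition of $\Gamma\cup Q$, given by Theorem~\ref{TH: planar}.
\end{proof}

Note that $Q$ may pass through any vertices of $\Gamma$, in any order. This is why nothing needs to be known about the decomposition of $G'$.

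\medskip
\noindent{\bf Proof of Lemma~\ref{LE: even degrees}.}
An Euler tour of $H$ pairs the edges at each vertex $v$. This gives a perfect matching $M_v$ of the complete graph on $\delta_H(\{v\})$, and the union of these matchings is a Hamilton circuit of $L(H)$.

Suppose that this complete graph has order $d\ge 4$, and let $xy\in M_v$. Its edges incident with $x$ or $y$ form a $2$-connected graph in which $x,y$ have the odd degree $d-1$ and all other vertices have degree two. This is an $(x,y)$-absorber. Reducing it leaves one edge $xy$ and a complete graph of order $d-2$ with the perfect matching $M_v-xy$.

Repeat this until only the Hamilton circuit remains. It is balanced, since reductions preserve the sign. Now apply Lemma~\ref{LE: absorber} to the reductions in reverse order.~$\Box$

\medskip
\noindent{\bf Proof of Lemma~\ref{LE: large patches}.}
Let $P$ be a patch of order $d\ge5$ with $k$ shared vertices. The frame is bridgeless, so $k\ne1$. In each case we reduce an absorber $\Gamma\subseteq P$ and obtain a smaller $2$-connected patchwork that contains a digon, and hence is not $K_5$. By Lemma~\ref{LE: absorber}, this suffices.

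\medskip
{\bf Case 1.} $k\ge4$.

Apply Theorem~\ref{TH: split} to the vertex $P$ of the frame. The two edges that it moves are shared vertices $x,y$ of $P$. Let $\Gamma\cong K_{2,d-2}$ consist of the edges between $\{x,y\}$ and $P-\{x,y\}$. As $d-2\ge3$ is odd, $\Gamma$ is an $(x,y)$-absorber. Its reduction replaces $P$ by the complete graph $P-\{x,y\}$ and a digon on $\{x,y\}$. The new frame is the $2$-edge-connected graph given by Theorem~\ref{TH: split}.

\medskip
{\bf Case 2.} $k\in\{2,3\}$.

Choose a shared vertex $x$ and two private vertices $y,t$ of $P$. Let $\Gamma$ consist of the edges of $P$ incident with $x$ or $y$, except $xt$. Its vertices of odd degree are $x$ and $t$. An $(x,t)$-path $Q$ of $G-E(\Gamma)$ avoids $y$, so $Q+ty$ is an $(x,y)$-path. Since $\Gamma-t$ is $2$-connected, so is $\Gamma\cup Q$. Thus $\Gamma$ is an $(x,t)$-absorber. Its reduction replaces $P$ by $P-\{x,y\}$ and a digon on $\{x,t\}$, which subdivides one edge of the frame.

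\medskip
{\bf Case 3.} $k=0$.

Now $G=K_d$ with $d\ge7$. (Complete graphs are also covered by \cite{HKOV2017}.) Choose a path $sxyt$, and let $\Gamma$ consist of the edges incident with $x$ or $y$ that are not on this path. Then $\Gamma$ is a copy of the $2$-connected graph $K_{2,d-4}$ together with the edges $ys$ and $tx$, and its vertices of odd degree are $s$ and $t$.

Let $Q$ be an $(s,t)$-path of $G-E(\Gamma)$. If $Q=sxyt$, then $\Gamma\cup Q\cong K_{1,1,d-2}$. Otherwise $Q$ avoids $x$ and $y$, and $ys+Q+tx$ is a $(y,x)$-path. Either way $\Gamma\cup Q$ is $2$-connected. Reduce $\Gamma$ and suppress $x$ and $y$. The result consists of $K_{d-2}$ and a digon on $\{s,t\}$, and its frame is a digon.~$\Box$

\section{Double covers of sparse spanning subgraphs}
\label{SS: sparse}

The first lemma adds one vector to the argument for Jaeger's $8$-flow theorem \cite{Jaeger1979}.

\begin{lemma}\label{LE: separate}
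Let $K$ be a $2$-edge-connected graph of maximum degree at most three, and let $g,h$ be distinct edges such that $\{g,h\}$ is not a cut. Then $K$ has a circuit double cover in which some member contains $h$ but not $g$.
\end{lemma}

\begin{proof}
For an edge $e$, let $z_e$ be the linear form on the binary cycle space of $K$ with $z_e(Z)=1$ if and only if $e\in Z$. A sum of such forms is zero exactly when the corresponding edges form a cut. So the set $S=\{z_e:e\in E(K)\}\cup\{z_g+z_h\}$ does not contain zero.

Let $T$ be a nonempty set of edges whose forms are pairwise distinct, and let $K-T$ have $c$ components. These forms have rank $\rho=|T|-c+1$. If $c=1$, then $3\rho\ge|T|+1$. If $c\ge2$, then at least three edges of $T$ leave each component, so $2|T|\ge3c$ and $3\rho\ge|T|+3$. Hence $S$, with its one additional vector, satisfies the hypothesis of Theorem~\ref{TH: Edmonds}.

For each of the three independent sets covering $S$, choose a cycle on which all its forms take the value $1$. These three cycles define a nowhere-zero $\F_2^3$-flow $f$ with $f(g)\ne f(h)$.

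Since $\{g,h\}$ is not a cut, $K$ is not a circuit, so it is a subdivision of a cubic graph. Apply Theorem~\ref{TH: CDC}-(2) to that graph and carry the sets $P_e$ back to $K$. The circuits of the eight resulting cycles form a double cover. As $f(g)\neq f(h)$, there is an element $a\in P_h-P_g$. The circuit through $h$ in the cycle $\{e:a\in P_e\}$ avoids $g$.
\end{proof}

For the rest of this section, let $F$ be a nonplanar subdivision of a $3$-edge-connected cubic graph. We define a spanning subgraph $F^*$ and a nonempty vertex set $U$.
\begin{itemize}
\item If $F$ has $2$-vertices, let $U$ be the set of them and let $F^*=F$.
\item If $F$ is cubic, then it is simple and is not $K_4$. Choose an edge $u_0v_0$ such that the other two neighbors of $v_0$ are nonadjacent. Let $U=\{u_0\}$ and $F^*=F-u_0v_0$. Fix an edge $g$ of $F^*$ at $u_0$ and an edge $h$ of $F^*$ at $v_0$.
\end{itemize}
Conditions that mention $u_0,v_0,g$ or $h$ are void when $F$ is not cubic. For a matching $X$ of $F^*$, call a cycle of $F^*-X$ {\em neutral} if it visits no vertex of $U$ and visits both ends or neither end of each edge of $X$.

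\begin{lemma}\label{LE: sparse}
There is a matching $X$ of $F^*$, all of whose ends are $3$-vertices of $F^*$, such that $K=F^*-X$ has the following properties:

(1) $K$ is $2$-edge-connected,

(2) $\{g,h\}$ is not a cut of $K$, and

(3) the only neutral cycle is the empty one.
\end{lemma}

\begin{proof}
Let $D$ consist of $U$ and the ends of the edges of $X$, and consider the condition

\medskip
(3$'$) no neutral cycle visits $D$.

\medskip
The empty matching satisfies (1) and (3$'$). It also satisfies (2). Otherwise $\{u_0v_0,g,h\}$ is a cut of the cubic graph $F$ with two edges at each of $u_0$ and $v_0$, and $3$-edge-connectivity forces its sides to be $\{u_0\}$ and $\{v_0\}$, which is impossible.

Choose $X$ maximal subject to (1), (2) and (3$'$). It suffices to show that $K-D$ is acyclic. Suppose that it has a block $B$ containing a circuit. All vertices of $B$ other than $v_0$ have degree three in $K$. Call a vertex an {\em exit} if it has degree two in $B$ and degree three in $K$.

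\begin{claim}\label{CL: exit}
If $S\subseteq V(B)-\{v_0\}$ and $|\delta_B(S)|=2$, then $S$ contains an exit.
\end{claim}

\noindent{\em Proof of Claim~\ref{CL: exit}.}
Otherwise every vertex of $S$ has degree three in $B$, so $\delta_F(S)=\delta_B(S)$. Every vertex of $B$ is a $3$-vertex of $F$. Thus $F$ has a $2$-edge-cut with $3$-vertices on both sides, a contradiction.~$\Box$

\medskip
A {\em lobe} is a set $Y\subseteq V(K)-\{v_0\}$ such that $\delta_K(Y)$ consists of two edges of $B$. By (1), both $K[Y]$ and $K-Y$ are then connected. Let $Y$ be a minimal lobe, chosen to avoid $u_0$ if some lobe avoids $u_0$. If there is no lobe, let $Y=V(K)$. Let $E_Y$ be the set of edges of $B$ with both ends in $Y$.

\begin{claim}\label{CL: lobe}
Every edge of $E_Y$ lies on a circuit of $K[Y]$ and in no $2$-edge-cut of $K$. Some edge of $E_Y$ is incident with an exit.
\end{claim}

\noindent{\em Proof of Claim~\ref{CL: lobe}.}
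Each edge of $B$ lies on a circuit of $B$. So a $2$-edge-cut of $K$ that meets $E(B)$ is contained in $E(B)$, and one of its sides is a lobe. Also, $B$ has an exit, because $K$ is connected and $D\ne\emptyset$. This proves the claim when there is no lobe.

Now let $Y$ be a lobe and $e\in E_Y$. If $e$ were a bridge of $K[Y]$, then by (1) each component of $K[Y]-e$ would meet one edge of $\delta_K(Y)$, and would be a smaller lobe. So $e$ lies on a circuit of $K[Y]$. Consequently a $2$-edge-cut containing $e$ lies in $E_Y$. Then $K-Y$ and the ends of $\delta_K(Y)$ are on one side of this cut, and the other side is a smaller lobe, a contradiction.

By Claim~\ref{CL: exit}, $Y\cap V(B)$ contains an exit. If both its edges in $B$ were in $\delta_K(Y)$, its third edge would be a bridge of $K$. So one of them is in $E_Y$.~$\Box$

\begin{claim}\label{CL: good edge}
Some edge $e\in E_Y$ is incident with an exit and is such that $\{e,g,h\}$ is not a cut of $K$.
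\end{claim}

\noindent{\em Proof of Claim~\ref{CL: good edge}.}
Let $e\in E_Y$ be incident with an exit, and suppose that $\{e,g,h\}$ is a cut. Since $g\notin E(B)$, every circuit of $B$ through $e$ contains $h$. So $v_0\in V(B)$. Hence $V(K)-\{v_0\}$ is a lobe, and therefore $Y$ is a lobe. A circuit of $K[Y]$ through $e$ must contain $g$, so $u_0\in Y$. By the choice of $Y$, every lobe contains $u_0$.

Every circuit through $v_0$ contains $e$ or $g$, so $v_0$ is on no circuit of $K-Y$. Suppose that $K-Y-v_0$ has a component, with vertex set $Y'$. Exactly one edge joins $Y'$ to $v_0$. If $Y'$ meets no edge of $\delta_K(Y)$, then that edge is a bridge of $K$. If it meets both, then the other edge at $v_0$ is a bridge. So it meets exactly one, and $Y'$ is a lobe avoiding $u_0$. This contradiction shows that $Y=V(K)-\{v_0\}$.

The graph $B-v_0$ is connected and contains the two nonadjacent neighbors of $v_0$, so it has at least three vertices. The edge $e$ is a bridge of it. Hence one of the two components of $B-v_0-e$ has a vertex set $S$ with $|S|\ge2$, and $|\delta_B(S)|=2$. By Claim~\ref{CL: exit}, some edge $e'$ of this component is incident with an exit. Clearly $e'\in E_Y$. If $\{e',g,h\}$ were a cut, then $\{e,e'\}$ would be a cut, contrary to Claim~\ref{CL: lobe}. So $e'$ is as required.~$\Box$

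\medskip
Let $e=uw$ be as in Claim~\ref{CL: good edge}, where $u$ is an exit. As $e$ is in no $2$-edge-cut, both its ends are $3$-vertices of $K$. So $X+e$ is a matching of the required kind, and it satisfies (1) and (2).

Let $Z$ be neutral for $X+e$. Then $Z$ is neutral for $X$, so it is a cycle of $K-D$. It contains neither $e$ nor the edge at $u$ outside $B$, since the latter is on no circuit of $K-D$. So $Z$ does not visit $u$, and by neutrality it does not visit $w$. Thus $X+e$ satisfies (3$'$), contrary to the maximality of $X$.
\end{proof}

\section{Proof of Lemma~\ref{LE: small patches}}
\label{SS: small}

Let $G$ be a counterexample with as few edges as possible, and let $F$ be its frame. By Theorem~\ref{TH: planar}, $G$ is nonplanar. In particular it has more than one patch, so each patch has at least two shared vertices. A triangle with a private vertex could be suppressed to a digon. So there is no private vertex, the digons are the $2$-vertices of $F$, and the triangles are its $3$-vertices. Moreover $F$ is nonplanar, since otherwise $G$ would be the medial graph of a plane drawing of $F$.

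\begin{claim}\label{CL: digon}
Every digon that is a patch is unbalanced.
\end{claim}

\noindent{\em Proof of Claim~\ref{CL: digon}.}
Suppose that one is balanced. By switching, assume that its edges are positive. Its two neighbors in $F$ are distinct, since $F$ is bridgeless and is not a digon. Contracting both its edges therefore gives a smaller even $2$-connected patchwork, which has a balanced decomposition. Two members pass through the new vertex. If both cross there from one patch to the other, insert one edge of the digon into each. Otherwise neither crosses, and we add the digon as a new member. Either way $G$ has a balanced decomposition.~$\Box$

\medskip
In the next claim unbalanced digons play the role of the negative loops of \cite{CLLZ2015}. Similar reductions appear in \cite{HOV2017}.

\begin{claim}\label{CL: 2-cut}
$F$ is a subdivision of a $3$-edge-connected cubic graph.
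\end{claim}

\noindent{\em Proof of Claim~\ref{CL: 2-cut}.}
Otherwise $F$ has a $2$-edge-cut $\{x,y\}$ with a $3$-vertex on each side, and so, by parity, with at least two on each side. The sides give subgraphs $G_1,G_2$ of $G$ that share only the vertices $x$ and $y$. They have the same sign, and each has at least six edges.

Add to $G_i$ a chain of unbalanced digons from $x$ to $y$, using one digon if $G_i$ is odd and two if it is even. The result is a smaller even $2$-connected patchwork, so it has a balanced decomposition. No added digon is a member of it, so two members run along the whole chain. Thus $G_i$ decomposes into balanced circuits and two $(x,y)$-paths. It suffices to pair the two paths of $G_1$ with those of $G_2$ so that paired paths have equal signs.

If $G_1$ and $G_2$ are odd, then each has one path of each sign, and we are done. Suppose that they are even, so that the two paths in each have equal signs. If all blocks of $G_1$ and $G_2$ are even, then these blocks have balanced decompositions by minimality, and so does $G$.

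So assume that $G_1$ has an odd block. As $G$ is $2$-connected, the blocks of $G_1$ form a chain from $x$ to $y$. Hence some cut vertex $w$ divides $G_1$ into two odd parts. Both paths of $G_1$ pass through $w$, and their $(x,w)$-segments have opposite signs. Exchanging these segments changes the signs of both paths. So the required pairing exists.~$\Box$

\begin{claim}\label{CL: triangle}
Two triangles that are adjacent in $F$ are both unbalanced.
\end{claim}

\noindent{\em Proof of Claim~\ref{CL: triangle}.}
Let the triangles $P_1,P_2$ share the vertex $x$, and suppose that $P_1$ is balanced. Split $x$ into private vertices $x_1\in P_1$ and $x_2\in P_2$. This deletes the edge $x$ from the frame, which remains $2$-edge-connected by Claim~\ref{CL: 2-cut}. Since $x_1$ and $x_2$ can be suppressed, minimality gives a balanced decomposition of the new graph.

Suppose that one member contains both $x_1$ and $x_2$. It is not $P_1$, so the edge of $P_1$ opposite $x_1$ lies in another member. Exchange this edge and the two-edge path through $x_1$ between the two members. Both remain balanced circuits. So we may assume that $x_1$ and $x_2$ lie in different members. Identifying them again gives a balanced decomposition of $G$.~$\Box$

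\medskip
Take $U$, $X$ and $K$ as in Lemma~\ref{LE: sparse}. By Claims~\ref{CL: digon} and~\ref{CL: triangle}, every $2$-vertex of $K$ is an unbalanced patch. Let $\mathcal C$ be a circuit double cover of $K$, given by Theorem~\ref{TH: CDC}. If $F$ is cubic, choose it by Lemma~\ref{LE: separate}, so that some member $C_0$ visits $v_0$ but not $u_0$.

We distribute the edges of $G$ among the members of $\mathcal C$. Recall that the edges of $K$ are vertices of $G$.
\begin{itemize}
\item At a $3$-vertex of $K$, each pair of incident edges $x,y$ lies in exactly one member. Give this member the edge $xy$ of the triangle.
\item At a $2$-vertex of $K$ with incident edges $x,y$, the patch consists of two $(x,y)$-paths of opposite signs. Give one path to each of the two members that visit this vertex. If the patch is a triangle, call its two-edge path the {\em detour}.
\end{itemize}
Each $C\in\mathcal C$ thereby receives a closed trail $\widehat C$ of $G$, and these trails partition $E(G)$. The trail $\widehat C$ is a circuit unless it receives the detours at both ends of some edge of $E(F)-E(K)$.

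We now make the choices at the $2$-vertices. For $uw\in X$, name the two members at $u$ as $A_1,A_2$ and the two members at $w$ as $B_1,B_2$, in such a way that $A_1\ne B_1$ and $A_2\ne B_2$. (If one numbering of $B_1,B_2$ fails, the other works.) Give the detour at $u$ to $A_1$ and the detour at $w$ to $B_1$. If $F$ is cubic, give the detour at $v_0$ to $C_0$. At the vertices of $U$, choose arbitrarily.

A {\em move} is one of the following operations:
\begin{itemize}
\item[(a)] exchange the two paths at a vertex of $U$;
\item[(b)] for an edge $uw\in X$, exchange the two paths at $u$ and also the two paths at $w$.
\end{itemize}
After any set of moves, every $\widehat C$ is a circuit. Indeed, the detours at $uw\in X$ belong either to $A_1,B_1$ or to $A_2,B_2$, and the detour at $u_0$ never belongs to $C_0$.

Let $b\in\F_2^{\mathcal C}$ be the indicator vector of the members $C$ for which $\widehat C$ is unbalanced. It has even weight, since $G$ is even. For a $2$-vertex $v$ of $K$, let $m_v\in\F_2^{\mathcal C}$ be the indicator vector of the two members that visit $v$. A move adds to $b$ either $m_u$ with $u\in U$, or $m_u+m_w$ with $uw\in X$.

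\begin{claim}\label{CL: span}
The vectors of the moves span all vectors of even weight.
\end{claim}

\noindent{\em Proof of Claim~\ref{CL: span}.}
Let $\mathcal S\subseteq\mathcal C$ have an indicator vector orthogonal to the vectors of all moves, and let $Z$ be the symmetric difference of the members of $\mathcal S$. The cycle $Z$ visits a $2$-vertex $v$ exactly when $\mathcal S$ contains just one of the two members at $v$. So $Z$ is neutral, and by Lemma~\ref{LE: sparse} it is empty.

Hence two members that share an edge are both in $\mathcal S$ or both outside it. Members that share a vertex share an edge, and $K$ is connected. So $\mathcal S=\emptyset$ or $\mathcal S=\mathcal C$. The claim follows by taking orthogonal complements.~$\Box$

\medskip
By Claim~\ref{CL: span}, some set of moves turns $b$ into the zero vector. The circuits $\widehat C$ then form a balanced decomposition of $G$. This contradiction proves Lemma~\ref{LE: small patches}.~$\Box$

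\section{Proofs of the main results}
\label{SS: final}

\noindent{\bf Proof of Theorem~\ref{TH: main}.}
Write $G=L(H)$ with $H$ simple and connected. An edge $uv$ of $H$ has degree $d_H(u)+d_H(v)-2$ in $G$, so all degrees of $H$ have the same parity. If they are even, apply Lemma~\ref{LE: even degrees}.

If they are odd, then $G$ is an even $2$-connected patchwork, with one patch for each vertex of $H$ of degree at least three. Apply Lemma~\ref{LE: large patches} until only digons and triangles remain, and then apply Lemma~\ref{LE: small patches}.~$\Box$

\medskip
\noindent{\bf Proof of Corollary~\ref{CO: main}.}
(1) Every circuit lies in one block, so the condition is necessary. Conversely, each block of an eulerian line graph is a $2$-connected eulerian line graph. Apply Theorem~\ref{TH: main} to each block, with all edges negative.

(2) Each component $H$ of a simple $r$-graph has an even number $n\ge4$ of vertices. It is also bridgeless, since each side of a bridge in a regular graph has odd order. So $L(H)$ is $2$-connected and $(2r-2)$-regular. It has at least six vertices, and its number of edges $n\binom r2$ is even. Now apply (1).~$\Box$

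\medskip
The last proof uses the classical weighted Petersen graph that is not a sum of circuits (see Seymour \cite{Seymour1979}).

\medskip
\noindent{\bf Proof of Proposition~\ref{PR: sharp}.}
Let the Petersen graph consist of two $5$-circuits and a perfect matching $M$. Construct a graph $H$ as follows.
\begin{itemize}
\item Replace each vertex $p$ by two vertices $p',p''$ joined by two parallel edges. The edge of $M$ at $p$ goes to $p''$, and the other two edges go to $p'$.
\item Subdivide each edge of $M$ once, and attach a pendant edge to the new vertex.
\item Subdivide each of the other ten original edges at least once, using an odd number $s$ of new vertices in total.
\end{itemize}
Let $G$ be the simple graph on $E(H)$ in which two edges are adjacent when they share an end. It is claw-free and $2$-connected, and its degrees are two and four. For each $p$, the five edges at $p'$ or $p''$ induce a piece $G_p$ with eight edges. Each edge of $M$ gives a triangle that meets each of its two pieces $G_p$ in one vertex $x_p$. Each of the other ten edges gives a path between two pieces. So $G$ has $95+s$ edges, an even number.

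Suppose that $G$ has an even circuit decomposition. No triangle is a member, so each of the five connecting triangles is crossed by exactly two members. The two members that enter $G_p$ at $x_p$ must leave it along the two paths, one along each. Hence every passage through $G_p$ uses $x_p$, and no member passes through $G_p$ twice.

The members that are not inside a piece therefore give $M$-alternating circuits of the Petersen graph that cover each edge of $M$ twice. Such a circuit contains an even number of edges of the cut $M$, and not just two, because the girth is five. So it contains exactly four. But $2|M|=10$ is not divisible by four.~$\Box$

\begin{thebibliography}{99}

\bibitem{Bondy2008} J.A. Bondy and U.S.R. Murty, {\em Graph Theory}, GTM 244, Springer, 2008.

\bibitem{BM2022} S. Bonvicini and M.C. Molinari, Even cycle decompositions of index 3 by a novel coloring technique, {\em Discrete Appl. Math.}, 317 (2022): 49-62.

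\bibitem{CLLZ2015} J. Cheng, Y. Lu, R. Luo and C.-Q. Zhang, Shortest circuit covers of signed graphs, arXiv:1510.05717.

\bibitem{DM2026} A. Diko and J. Maz\'ak, Even cycle decompositions of small regular graphs, arXiv:2611.41240.

\bibitem{Edmonds1965} J. Edmonds, Minimum partition of a matroid into independent subsets, {\em J. Res. Nat. Bur. Standards} B, 69 (1965): 67-72.

\bibitem{Fleischner1990} H. Fleischner, {\em Eulerian Graphs and Related Topics}, Part 1, Vol. 1, Ann. Discrete Math. 45, North-Holland, 1990.

\bibitem{Geelen2026} J. Geelen, OpenAI's proof of the Cycle Double Cover Theorem, arXiv:2607.15399.

\bibitem{HKOV2017} T. Huynh, A.D. King, S. Oum and M. Verdian-Rizi, Strongly even-cycle decomposable graphs, {\em J. Graph Theory}, 84 (2017): 158-175.

\bibitem{HOV2017} T. Huynh, S. Oum and M. Verdian-Rizi, Even-cycle decompositions of graphs with no odd-$K_4$-minor, {\em European J. Combin.}, 65 (2017): 1-14.

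\bibitem{Jackson1993} B. Jackson, On circuit covers, circuit decompositions and Euler tours of graphs, in: {\em Surveys in Combinatorics 1993}, Cambridge University Press, 1993, 191-210.

\bibitem{Jaeger1979} F. Jaeger, Flows and generalized coloring theorems in graphs, {\em J. Combin. Theory Ser. B}, 26 (1979): 205-216.

\bibitem{LWCY2021} W. Liu, J. Wang, Q. Cui and Y. Yang, Strongly even cycle decomposable 4-regular line graphs, {\em European J. Combin.}, 94 (2021): 103315.

\bibitem{LYC2020} W. Liu, H. You and Q. Cui, On even cycle decompositions of line graphs of cubic graphs, {\em Discrete Math.}, 343 (2020): 111904.

\bibitem{MM2013} E. M\'a\v{c}ajov\'a and J. Maz\'ak, On even cycle decompositions of 4-regular line graphs, {\em Discrete Math.}, 313 (2013): 1697-1699.

\bibitem{Markstrom2012} K. Markstr\"om, Even cycle decompositions of 4-regular graphs and line graphs, {\em Discrete Math.}, 312 (2012): 2676-2681.

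\bibitem{OpenAI2026} OpenAI, A proof of the cycle double cover conjecture, preprint, July 2026.

\bibitem{Oum2026} S. Oum, A proof of the cycle double cover conjecture by OpenAI: An exposition, arXiv:2607.16356.

\bibitem{Rizzi2001} R. Rizzi, On 4-connected graphs without even cycle decompositions, {\em Discrete Math.}, 234 (2001): 181-186.

\bibitem{Seymour1979} P.D. Seymour, Sums of circuits, in: {\em Graph Theory and Related Topics}, Academic Press, 1979, 341-355.

\bibitem{Seymour1981} P.D. Seymour, Even circuits in planar graphs, {\em J. Combin. Theory Ser. B}, 31 (1981): 327-338.

\bibitem{Zhang1994} C.-Q. Zhang, On even circuit decompositions of eulerian graphs, {\em J. Graph Theory}, 18 (1994): 51-57.

\end{thebibliography}
\end{document}
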